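# Regularity and conical points of a convex charged drop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex bodies of given volume in $\mathbb R^n$, $n\ge3$, which minimize Rayleigh's energy of a charged conducting drop. We prove that the boundary is $C^{1,\alpha}$ outside a closed set of dimension at most $n-3$. In $\mathbb R^3$ a minimizer has no edges and at most finitely many conical points, none blunter than Taylor's cone. The proof blows up the body at a boundary point and shows that the limit is a half-space whenever the electric force is subcritical there. We also show that a strongly charged minimizer in $\mathbb R^3$ has a tip which is sharp down to every polynomially small scale. Among bodies of revolution the tip is exactly a cone.

## 1 Introduction

We consider the problem
$$\text{minimize}\quad \mathcal E(K):=P(K)+\frac{Q^2}{\operatorname{Cap}(K)}\quad\text{among convex bodies }K\subset\mathbb R^n\text{ with }|K|=1. \tag{1.1}$$
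Here $n\ge3$, the charge $Q>0$ is given, and $P$ is the surface area. The capacity is $\operatorname{Cap}(K)=\int|\nabla v_K|^2dx$, where $v_K$ equals $1$ on $K$, is harmonic outside $K$, and vanishes at infinity. We write $w_K:=1-v_K$.

Goldman, Novaga and Ruffini [6] proved that minimizers exist, and that they are $C^{1,1}$ in the planar analogue of (1.1). They left the regularity problem in higher dimensions open, and expected conical singularities in $\mathbb R^3$. The difficulty is that the electric field is unbounded at a convex corner, so it may compete with surface tension at every scale. Our goal is to solve this regularity problem.

### 1.1 Main theorems and the strategy

By a *cone* we mean a closed convex cone $T\ne\mathbb R^n$ with non-empty interior. We define $\lambda(T)>0$ by requiring that $\lambda(\lambda+n-2)$ be the first Dirichlet eigenvalue of $\mathbb S^{n-1}\setminus T$. Thus $\lambda(T)$ is the degree of the positive homogeneous harmonic function outside $T$ that vanishes on $\partial T$. It increases with $T$.

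For $x\in\partial K$, the tangent cone $T_x$ is the limit of $(K-x)/r$ as $r\downarrow0$. We set
$$\Sigma:=\{x\in\partial K\mid\lambda(T_x)\le1/2\}.$$
In $\mathbb R^3$, the circular cone with $\lambda=1/2$ is *Taylor's cone* [12]. Its half-angle is about $49.3^\circ$.

**Theorem 1 (Regularity theorem).** *Let $K$ be a minimizer of (1.1).*

1. *$\Sigma$ is closed and has Hausdorff dimension at most $n-3$. If $n=3$, it is finite, and at each of its points the solid angle of $K$ is at most that of Taylor's cone.*
2. *$\partial K\setminus\Sigma$ is locally of class $C^{1,\alpha}$ for some $\alpha=\alpha(K)>0$.*
3. *$\partial K$ is $C^{1,1}$ near every point of $\partial K\setminus\Sigma$ whose tangent hyperplane does not meet $\Sigma$. In particular, if $\partial K$ is $C^1$, then it is $C^{1,1}$.*

The strategy is taken from Giga and Tsubouchi [3], who proved that convex solutions of $-b\Delta_1u-\Delta_pu=f$ are $C^1$. By convexity it suffices to show that the supporting hyperplane is unique. They blow up the solution, so that $f$ disappears, and exclude a limit with a crease by a test on a thin box along the crease.

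In our problem, at scale $r$ around $x$, the surface energy is of order $r^{n-1}$ and the electric energy is roughly $r^{n-2+2\lambda(T_x)}$. So the electric term disappears in the blow-up when $\lambda(T_x)>1/2$, and we obtain the following result.

**Theorem 2 (Liouville-type theorem).** *Let $K$ be a minimizer of (1.1) and $x_0\in\partial K$. If $\lambda(T_{x_0})>1/2$, then $T_{x_0}$ is a half-space. In particular, no tangent cone of $K$ is a wedge of angle less than $\pi$.*

The thin box is replaced here by a thin cap cut off by a hyperplane. Because competitors must be convex, this cap cannot be localized. It may run along a long face of $K$ and reach $\Sigma$, where the field is supercritical. The main step is to show that the potential is nevertheless small *on average* over the cap (Lemma 3).

We next ask whether conical points occur.

**Theorem 3 (Sharp tips).** *Let $n=3$. For every $N\ge1$ there are $A_N,Q_N$ with the following property. If $Q\ge Q_N$, every minimizer of (1.1) lies in a circular cone of half-angle at most $A_N/(Q^2\log Q)$ whose apex is within distance $Q^{-N}$ of the minimizer.*

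**Theorem 4 (Conical points).** *Let $n=3$ and let $Q$ be sufficiently large. Let $K$ minimize $\mathcal E$ among convex bodies of revolution of volume $1$. Then a fixed fraction of the length of $K$, starting from one of its poles, is exactly a circular cone. Its half-angle is comparable to $1/(Q^2\log Q)$.*

Thus, for large $Q$, a minimizer of (1.1) either has a conical point or is not a body of revolution. We do not prove that minimizers of (1.1) are bodies of revolution. Without that symmetry we obtain only Theorem 3, and the existence of an exact vertex remains open.

### 1.2 Literature overview on convexity constraints

Cutting by hyperplanes is a standard tool under a convexity constraint. The particular hyperplane used in Section 4.2 comes from the work of Caffarelli and Lions on convex functions, as adapted to convex bodies by Lamboley and Prunier [7]. The latter prove $C^{1,1}$-regularity in all dimensions when the perturbation of the perimeter is Lipschitz with respect to the removed volume. This covers Dirichlet eigenvalues and the torsion energy. It does not cover the capacity, whose field lives in the non-convex exterior of $K$.

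The planar proof in [6] also cuts corners, and uses the higher integrability of harmonic measure. In the plane no convex corner is critical. For $n\ge3$, all sufficiently thin cones are supercritical. To our knowledge, no regularity theorem for general $Q$ was known in these dimensions.

### 1.3 The physical model and earlier results

The energy $\mathcal E$ goes back to Rayleigh [10]. Taylor [12] found the angle at which surface tension and electric pressure balance on a cone.

Without a constraint on the shape, $\mathcal E$ has no minimizer for any $Q>0$ [5]. One remedy is to change the energy [8]. Another, proposed in [6], is to keep the energy and impose convexity. In the convex class, Prunier [9] proved the stability of the ball for small $Q$. For large $Q$ and $n=3$, minimizers are needles of length about $(Q^2\log Q)^{2/3}$ [6]. We rederive this in the form we need.

In [6] the singularities were expected to have a prescribed angle. Theorem 1 shows that Taylor's angle is an upper bound. Theorem 4 shows that, among bodies of revolution, the angle depends on $Q$ and tends to zero.

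### 1.4 Organization of the paper

Section 2 contains the blow-up argument. Section 3 compares a minimizer with its truncations. Theorems 1 and 2 are proved in Section 4, and Theorems 3 and 4 in Section 5. A few basic facts are collected in the appendix.

## 2 A blow-up argument

In Section 2, $K$ is an arbitrary convex body and $w=w_K$. We first note that a wedge of angle $\theta\in(0,\pi]$ has
$$\lambda=\frac{\pi}{2\pi-\theta}>\frac12. \tag{2.1}$$
The case $\theta=\pi$ is the half-space.

**Lemma 1.** *Let $T$ be a cone and $0<\gamma<\lambda(T)$. There are a cone $T_0$ and a constant $C$ such that $T_0\setminus\{0\}\subset\operatorname{int}T$, $\lambda(T_0)>\gamma$, and the following holds. If $y+(T_0\cap\overline{B_s})\subset K$, then*
$$w(x)\le C\Big(\frac{|x-y|}{s}\Big)^{\gamma}\sup_{B_s(y)}w\quad\text{for }x\in B_s(y).$$

*Proof.* Exhaust $\operatorname{int}T$ by an increasing sequence of cones. The eigenvalues of their complements in the sphere converge to that of $\mathbb S^{n-1}\setminus T$, because this domain is Lipschitz. Hence there are cones $T_1,T_0$ with
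$$T_1\setminus\{0\}\subset\operatorname{int}T_0,\qquad T_0\setminus\{0\}\subset\operatorname{int}T,\qquad \lambda(T_1)>\gamma.$$
Let $\phi>0$ be the first eigenfunction of $\mathbb S^{n-1}\setminus T_1$. Outside $T_0$, the function $|x|^\gamma\phi(x/|x|)$ is superharmonic and comparable to $|x|^\gamma$. Since $w$ is subharmonic and vanishes on $K$, the maximum principle in $B_s(y)\setminus(y+T_0)$ gives the claim. ∎

We apply Lemma 1 with $T=T_{x_0}$. As $r\downarrow0$, the interiors of $(K-x_0)/r$ increase to $\operatorname{int}T_{x_0}$. So the compact set $x_0+s_0(T_0\cap\mathbb S^{n-1})$ lies in $\operatorname{int}K$ for some $s_0>0$. By convexity, $x_0$ has a neighborhood $U$ such that
$$y+(T_0\cap\overline{B_{s_0}})\subset K\quad\text{for all }y\in K\cap U. \tag{2.2}$$

**Proposition 1.** *There are $\beta\in(0,1/2)$ and $C$ such that*
$$w\le C\operatorname{dist}(\cdot,K)^\beta\quad\text{in }\mathbb R^n. \tag{2.3}$$
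*Moreover, statement 1 of Theorem 1 holds for every convex body.*

*Proof.* Use (2.2) and Lemma 1, with $y$ the point of $K$ nearest to $x$. This gives (2.3) near each boundary point, with some positive exponent. Since $\partial K$ is compact and $w\le1$, (2.3) follows.

If $\lambda(T_{x_0})>1/2$, we may take $\gamma>1/2$. Then (2.2) shows that $T_y\supset T_0$, and so $\lambda(T_y)>1/2$, for $y\in\partial K\cap U$. Thus $\Sigma$ is closed.

By (2.1), the normal cone at a point of $\Sigma$ has dimension at least $3$. The set of such boundary points of a convex body has $\sigma$-finite $(n-3)$-dimensional measure [11, Section 2.2].

Let $n=3$, and suppose that $x_k\in\Sigma\setminus\{x_0\}$ converge to $x_0$. Put $r_k=|x_k-x_0|$. We may assume that $\xi_k:=(x_k-x_0)/r_k\to\xi$, and then $\xi\in\partial T_{x_0}$. The tangent cone $T$ of $T_{x_0}$ at $\xi$ contains the line $\mathbb R\xi$, so it is a wedge. By (2.1) we can choose $T_0$ for this $T$ with $\lambda(T_0)>1/2$. For some $s>0$ we have $\xi+s(T_0\cap\mathbb S^2)\subset\operatorname{int}T_{x_0}$. Hence
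$$\xi_k+s(T_0\cap\mathbb S^2)\subset(K-x_0)/r_k\quad\text{for large }k.$$
This gives $T_{x_k}\supset T_0$, contradicting $x_k\in\Sigma$. So $\Sigma$ is finite.

Finally, spherical caps minimize the first Dirichlet eigenvalue among subsets of $\mathbb S^2$ of given area [2]. A cone whose solid angle exceeds that of Taylor's cone therefore has $\lambda>1/2$. ∎

## 3 Comparison with truncated bodies

In Sections 3 and 4, $K$ is a minimizer of (1.1), and constants may depend on $K$ and $Q$. We choose the origin so that $B_{r_1}\subset K$ for some $r_1>0$.

Let $e$ be a unit vector and $h=\max_{x\in K}x\cdot e$. The *cap* of height $t$ and its *base* are
$$G=\{x\in K\mid x\cdot e\ge h-t\},\qquad D=\{x\in K\mid x\cdot e=h-t\}.$$
We say that $G$ has *width at most $b$* if $D$ lies between two parallel $(n-2)$-planes of its hyperplane at distance $b$. For a constant $M\ge1$, to be fixed in Lemma 2, let $G^*$ be the cap of height $Mt$ in the same direction, and set
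$$W(y):=\sup_{B_{Mt}(y)}w.$$

### 3.1 The cutting inequality

**Lemma 2.** *There are $M,t_0,C>0$ such that every cap of height $t\le t_0$ and width at most $b$, where $b\ge t$, satisfies*
$$\frac{t}{b^2}\le C\Big(1+\frac1{t^2|G^*|}\int_{G^*}W^2\,dy\Big). \tag{3.1}$$

*Proof.* Let $K'=\{x\in K\mid x\cdot e\le h-t\}$ and $\tau=1-t/r_1$. We take $t_0\le r_1/2$. Since $h\ge r_1$, we have $\tau K\subset K'$. So $|K'|$ and $\operatorname{Cap}(K')$ are bounded below, and comparing $K$ with $|K'|^{-1/3'}K'$, where $1/3'$ stands for the volume-normalizing exponent $1/n$, gives
$$P(K)-P(K')\le C\big(|G|+\operatorname{Cap}(K)-\operatorname{Cap}(K')\big). \tag{3.2}$$

Each section of $G$ parallel to $D$ is mapped into $D$ by a dilation about the origin with ratio at least $\tau$. Hence $|G|\le Ct|D|$, where $|D|$ is the $(n-1)$-dimensional measure. The contraction with ratio $1/M$ about a point of $K\cap\{x\cdot e=h\}$ maps $G^*$ into $G$. Hence $|G^*|\le M^n|G|$.

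To estimate the capacity, let $\eta=(1-\operatorname{dist}(\cdot,G)/t)_+$. By the maximum principle, $w_{K'}(x)\le w_{\tau K}(x)=w(x/\tau)$. Lemma 7 then gives
$$\operatorname{Cap}(K)-\operatorname{Cap}(K')\le t^{-2}\int_{G+B_t}w(x/\tau)^2dx.$$
For $x\in G+B_t$, put $y=x/(1+t/r_1)$. Then $y\in K$ and $|y-x|+|y-x/\tau|\le Ct$. If $M$ is large, it follows that $y\in G^*$ and $w(x/\tau)\le W(y)$. Therefore
$$\operatorname{Cap}(K)-\operatorname{Cap}(K')\le Ct^{-2}\int_{G^*}W^2dy.$$

On the other hand, Lemma 8 gives $P(K)-P(K')\ge c|D|t^2/b^2$. We insert these bounds into (3.2), use $|G|\le|G^*|\le Ct|D|$, and divide by $t|D|$. ∎

### 3.2 The average of the potential over a cap

The next lemma assumes only that the cap passes near one subcritical point. The rest of the cap may meet $\Sigma$.

**Lemma 3.** *Let $x_0\in\partial K$ and $1/2<\gamma<\min\{\lambda(T_{x_0}),\,1/2+\beta\}$. There are a neighborhood $U$ of $x_0$ and a constant $C$ such that every cap of height $t\le t_0$ which meets $U$ satisfies*
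$$\int_{G^*}W^2dy\le Ct^{2\gamma}|G^*|.$$
*Consequently, if its width is at most $b$ and $b\ge t$, then*
$$t^{3-2\gamma}\le Cb^2. \tag{3.3}$$

*Proof.* Take $T_0,s_0,U$ as in (2.2), and fix $y_0\in G\cap U$. For $y\in G^*$ let
$$\sigma(y):=\max\{\sigma\in[0,1]\mid y\in\sigma y_0+(1-\sigma)G^*\}.$$
For $0<a\le1$ we have
$$|\{y\in G^*\mid\sigma(y)<a\}|=(1-(1-a)^n)|G^*|\le na|G^*|. \tag{3.4}$$

Write $y=\sigma y_0+(1-\sigma)y_1$ with $\sigma=\sigma(y)>0$ and $y_1\in G^*$. By (2.2) at $y_0$ and convexity,
$$y+(T_0\cap\overline{B_{\sigma s_0}})\subset K.$$
If $Mt\le\sigma s_0$, Lemma 1 and (2.3) give $W(y)\le C(t/\sigma)^\gamma\sigma^\beta$. If $Mt>\sigma s_0$, the same bound follows from $W(y)\le Ct^\beta$, because $\gamma>\beta$. Hence
$$W(y)^2\le Ct^{2\gamma}\sigma(y)^{-2(\gamma-\beta)}.$$
Since $2(\gamma-\beta)<1$, (3.4) shows that the last factor has bounded average over $G^*$. This proves the first claim. Now (3.3) follows from (3.1) and $\gamma<1$. ∎

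## 4 Proofs of the regularity theorems

### 4.1 Liouville-type theorem

*Proof of Theorem 2.* Suppose that $T_{x_0}$ is not a half-space. Then $K$ has two distinct outer unit normals $\nu_1,\nu_2$ at $x_0$. They are not opposite, since $K$ has interior points.

Let $e=(\nu_1+\nu_2)/|\nu_1+\nu_2|$. The body $K$ lies in the wedge
$$\{x\mid(x-x_0)\cdot\nu_i\le0\ \text{for }i=1,2\}.$$
So the cap of height $t$ in the direction $e$ contains $x_0$ and has width at most $Ct$. By (3.3), $t^{3-2\gamma}\le Ct^2$ for all small $t$. This is impossible because $\gamma>1/2$. The last assertion follows from (2.1). ∎

### 4.2 Regularity theorem

*Proof of Theorem 1.* Statement 1 is contained in Proposition 1. By Theorem 2, the supporting hyperplane is unique at every point of the relatively open set $\partial K\setminus\Sigma$. By convexity, this set is a $C^1$ hypersurface, and $\lambda=1$ on it. We fix $\gamma\in(1/2,1/2+\beta)$.

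Let $x_0\in\partial K\setminus\Sigma$, and let $y\in\partial K$ be close to $x_0$. We choose coordinates with $y=0$ and $K\subset\{x_n\ge0\}$. Near $y$, the boundary is the graph of a convex $C^1$ function $u(x')$ with $u(0)=0$ and $0\le u(x')\le|x'|$. This holds on a ball whose radius is independent of $y$.

For small $r$, let $m=\max_{|x'|\le r}u$, and suppose $m>0$. After a rotation, $m=u(re_1)$. The gradient at $re_1$ is a multiple of $e_1$, of length at least $m/r$. Therefore
$$x_n\ge mx_1/r\quad\text{on }K\cap\{x_1\ge r\}. \tag{4.1}$$
Consider the cap
$$G=K\cap\{x_n\le m(x_1+r)/(2r)\}.$$
It contains $y$. By (4.1) and $x_n\ge0$, it lies in $\{|x_1|\le r\}$. Hence its height is between $m/3$ and $m$, and its width is at most $3r$. Now (3.3) gives
$$\max_{|x'|\le r}u\le Cr^{1+\alpha},\qquad 1+\alpha:=\frac2{3-2\gamma}>1,$$
uniformly in $y$. For a convex hypersurface, such a uniform bound on the distance from the tangent hyperplanes implies $C^{1,\alpha}$-regularity. This proves statement 2.

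Let $F$ be the intersection of $K$ with its tangent hyperplane at $x_0$, and assume $F\cap\Sigma=\emptyset$. Then $\partial K$ is $C^{1,\alpha}$ near the compact set $F$. By the boundary gradient estimate [4, Corollary 8.36], $w\le C\operatorname{dist}(\cdot,K)$ near $F$.

As $y\to x_0$ and $r\to0$, the height of $G$ tends to zero. Its direction tends to the normal at $x_0$, since $m/r\to0$. So $G^*$ lies in an arbitrarily small neighborhood of $F$, and $W\le Ct$ on $G^*$. By (3.1) we get $m\le Cr^2$, which proves statement 3. ∎

## 5 Strongly charged drops

In Section 5 we let $n=3$ and write $x=(x',z)$ with $z=x_3$. A body is called *admissible* if it belongs to the class under consideration, which is either all convex bodies or all convex bodies of revolution.

Let $K$ minimize $\mathcal E$ among admissible bodies of volume $1$. It exists in both classes: the perimeter bound gives a diameter bound, and $P$ and $\operatorname{Cap}$ are continuous in the Hausdorff metric. The constants $c,C$ are now absolute, $\approx$ denotes comparability, and $o(\cdot)$ refers to $Q\to\infty$.

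### 5.1 Preliminaries

**Lemma 4.** *For large $Q$ there is $L\approx(Q^2\log Q)^{2/3}$ such that, with*
$$R=L^{-1/2},\qquad\delta=R/L,\qquad\ell=\log(1/\delta),$$
*the following statements hold after a rigid motion. For a body of revolution, the $z$-axis is its axis.*

1. *$[0,Le_3]\subset K\subset\{0\le z\le L,\ |x'|\le CR\}$, and $K$ contains a ball of radius $cR$ centered at height at least $cL$.*
2. *There is an absolute constant $\Lambda$ such that $|x'|\le\Lambda\delta z+o(R)$ uniformly on $K$.*
3. *If $K'\supset K$ is admissible, $|K'|\le1.1$, and $K'\subset\{|x'|\le CR,\ |z|\le L\}$, then*
$$P(K')-P(K)\ge cR\ell\,\big(\operatorname{Cap}(K')-\operatorname{Cap}(K)\big). \tag{5.1}$$

*Proof.* (1) Let $L$ be the diameter of $K$, and let $r$ be the largest distance of its points from the line through a diameter. Then
$$\pi r^2L\ge1,\qquad P(K)\ge Lr,\qquad \operatorname{Cap}(K)\le CL/\log(2+L/r),$$
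where the last bound follows from (A.1).

A circular cone of volume $1$ and length $L_0=(Q^2\log Q)^{2/3}$ has energy at most $CL_0^{1/2}$. Thus
$$Lr\le CL_0^{1/2},\qquad L\ge cL_0\,\frac{\log(2+L/r)}{\log Q}.$$
These give first $L\ge cL_0/\log Q$ and $L/r\ge Q$, and then $L\approx L_0$ and $r\approx L^{-1/2}$.

In the unrestricted class we take the diameter as $[0,Le_3]$. In a body of revolution, every circular section has radius at most $r$. Its axial length is therefore at least $L-2r$, and we call this length $L$ instead.

The rescaled body $\widetilde K=\{(x'/R,z/L)\mid x\in K\}$ has volume $1$ and is uniformly bounded. So it contains a ball of fixed radius, and (1) follows.

(2) For each $\varepsilon>0$, by (1), $K$ lies between two prolate spheroids of lengths $(1\pm\varepsilon)L$ and radii $c_\varepsilon R$, $C_\varepsilon R$. By (A.1),
$$\operatorname{Cap}(K)=(2\pi+o(1))L/\ell.$$
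In particular, $X:=Q^2/\operatorname{Cap}(K)\approx L^{1/2}$.

Let $\pi\rho(z)^2$ be the area of the section of $K$ at height $z$. The function $\rho$ is concave by Brunn's theorem. The coarea formula, the planar isoperimetric inequality and (A.2) give
$$P(K)\ge2\pi\int_0^L\rho\,dz\ge(3\pi L)^{1/2}. \tag{5.2}$$
Comparison with the circular cone of volume $1$ and length $\tau L$, for fixed $\tau$, gives
$$P(K)+X\le(3\pi\tau L)^{1/2}+X/\tau+o(L^{1/2}). \tag{5.3}$$

Taking $\tau=1$ shows that (5.2) is asymptotically an equality. So the profile of any Hausdorff limit $K_\infty$ of the bodies $\widetilde K$ gives equality in (A.2). After a reflection, this profile is proportional to $z$ on $[0,1/2]$.

Since $0\in K_\infty$, the section at height $z\le1/2$ contains $2z$ times the section at height $1/2$. The two have equal areas, so they coincide. Thus $K_\infty\subset\{|x'|\le\Lambda z\}$ with $\Lambda=2C$. By compactness, (2) holds for one of the two orientations of the axis.

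(3) Taking $\tau=4$ in (5.3) and using (5.2), we get $X\le\frac32P(K)$. It follows that
$$\kappa\mapsto\mathcal E(\kappa K')=\kappa^2P(K')+\frac{Q^2}{\kappa\operatorname{Cap}(K')}$$
is increasing on $[0.96,1]$. Hence
$$\mathcal E(K)\le\mathcal E(|K'|^{-1/3}K')\le\mathcal E(K').$$
Since $Q^2/(\operatorname{Cap}(K)\operatorname{Cap}(K'))\approx R\ell$, this is (5.1). ∎

Statement 2 will be used in the following form:
$$y\in K,\quad |y'|\ge2\Lambda\delta y_3\quad\Longrightarrow\quad|y'|=o(R). \tag{5.4}$$

### 5.2 Construction of a subsolution

We now show that a thin cone shields its tip only weakly.

**Lemma 5.** *Let $Q$ be large, $\delta^{5/4}\le s\le\delta^{3/4}$, and $K\subset\Gamma\cap B_{2L}(q)$, where $\Gamma=q+\{|x'|\le sz\}$. Let $\theta$ be the angle between $x-q$ and $e_3$, and let $\theta_0=\arctan s$. Then, for $x\in B_{3L}(q)\setminus\Gamma$,*
$$w_K(x)\ge\frac c\ell\Big(\frac{|x-q|}{L}\Big)^{4/\ell}\psi(\theta),\qquad\psi(\theta):=\log\frac{1-\cos\theta}{1-\cos\theta_0}.$$

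*Proof.* Put $m=\psi(\pi)$, so that $3\ell/2\le m\le3\ell$. On the unit sphere, $\Delta\psi=-1$ and $|\nabla\psi|^2=\cot^2(\theta/2)$. Let $g=\psi+\psi^2/m$, $\gamma=6/m$, and $r=|x-q|$. Outside $\Gamma$ we have $0\le\psi\le m$, and
$$r^{2-\gamma}\Delta(r^\gamma g)\ge\frac2m\cot^2\frac\theta2-3+\gamma g.$$
If $\psi\ge m/2$, then $\gamma g\ge3$. If $\psi\le m/2$, then $\cot^2(\theta/2)\ge e^{m/2}-1\ge3m/2$. So $r^\gamma g$ is subharmonic outside $\Gamma$.

This function vanishes on $\partial\Gamma$, and $g\le2m$. Comparison with the potential of $B_{2L}(q)$ gives $w_K\ge1/3$ on $\partial B_{3L}(q)$. By the maximum principle, $w_K\ge(r/3L)^\gamma g/(6m)$. The claim follows from $\gamma\le4/\ell$. ∎

**Lemma 6.** *Let $0<t\le L/4$ and $K\subset\{|x'|\le\delta^{4/5}(z+t)\}$. Let $K'$ be as in Lemma 4(3), and suppose that it contains a point $p$ with $p_3\le-t/2$ and $|p|\le2t$. Then*
$$P(K')-P(K)\ge cRt\,(t/L)^{8/\ell}.$$

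*Proof.* Let $B\subset K$ be the ball from Lemma 4(1), and let
$$S=\Big\{p+\tau(y-p)\ \Big|\ y\in\overline B,\ \frac t{32L}\le\tau\le\frac t{16L}\Big\}\subset K'.$$
This set lies within distance $t/8$ of $p$, and hence in $\{z\le-3t/8\}$. It contains a spheroid of length $ct$ and radius $c\delta t$. So $\operatorname{Cap}(S)\ge ct/\ell$ by (A.1).

For large $Q$, Lemma 5 applies with $q=-te_3/4$ and $s=\delta^{3/4}$. On $S$ we have $\theta\ge\pi/2$, so $\psi\ge\ell$, and also $|x-q|\ge t/8$. Thus $w_K\ge c(t/L)^{4/\ell}$ on $S$. By Lemma 7,
$$\operatorname{Cap}(K')-\operatorname{Cap}(K)\ge c\,\frac t\ell\Big(\frac tL\Big)^{8/\ell},$$
and (5.1) completes the proof. ∎

### 5.3 Sharp tips

*Proof of Theorem 3.* Let $A\ge12\Lambda$ be a constant to be chosen, and put $s=A\delta$. Let
$$t_*=\max_{K}\,(|x'|/s-z)\ge0,$$
attained at a point $x$. Then $K$ lies in the cone $\{|x'|\le s(z+t_*)\}$, whose apex is at distance $t_*$ from $0\in K$. Since $\delta\approx(Q^2\log Q)^{-1}$ and $L=\delta^{-2/3}$, it suffices to show that $t_*<\delta^{N+1}L$.

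Suppose not, and put $t=x_3+t_*=|x'|/s$. By (5.4), $|x'|=o(R)$, and so $t=o(L)$. Define
$$k=x/2\in K,\qquad p=k-te_3,\qquad K'=\operatorname{conv}(K\cup\{p\}).$$
Then $|K'|\le1+CtR^2=1+o(1)$, and Lemma 6 gives
$$P(K')-P(K)\ge ce^{-8(N+1)}Rt. \tag{5.5}$$

For an upper bound we use Cauchy's formula
$$P(K)=\frac1\pi\int_{\mathbb S^2}|\pi_\omega K|\,d\omega,$$
where $\pi_\omega$ is the orthogonal projection along $\omega$. Suppose that $\omega\ne\pm e_3$ and $\pi_\omega p\notin\pi_\omega K$. Two supporting planes of $K$ pass through $p$ and are parallel to $\omega$. Let $y_\pm\in K$ be points of contact.

The set $\pi_\omega K'\setminus\pi_\omega K$ is covered by the projections of the two triangles with vertices $p,k,y_\pm$. Their common side is vertical and has length $t$. Hence
$$|\pi_\omega K'|-|\pi_\omega K|\le\frac t2\big(|y_+'|+|y_-'|+2|k'|\big)\le CtR. \tag{5.6}$$

Let $\nu$ be the outer unit normal of one of these planes, and let $y$ be its point of contact. Since $0,x\in K$,
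$$\tfrac12\,\nu\cdot x-t\nu_3=\nu\cdot p=\nu\cdot y\ge\max\{0,\nu\cdot x\}.$$
Thus $-t\nu_3\ge|\nu\cdot x|/2$. As $0\le x_3\le t$ and $|x'|=st$, we obtain
$$\nu_3\le0,\qquad|\nu'\cdot\xi|\le3|\nu_3|/s,\qquad\text{where }\xi:=x'/|x'|.$$
There are two cases.

If $|\nu_3|\ge2\Lambda\delta$, then $\nu\cdot y\ge0$ gives $|y'|\ge2\Lambda\delta y_3$. So $|y'|=o(R)$ by (5.4).

If $|\nu_3|<2\Lambda\delta$, then $|\nu'\cdot\xi|\le6\Lambda/A$. Let $\xi^\perp$ be a horizontal unit vector orthogonal to $\xi$. From $\nu\cdot\omega=0$ we get $|\omega\cdot\xi^\perp|\le C(1/A+\delta)$. Such directions $\omega$ form a set of area at most $C(1/A+\delta)$.

Outside this set, the middle term of (5.6) is $o(tR)$. Integrating in $\omega$ gives
$$P(K')-P(K)\le CtR\,(1/A+o(1)).$$
This contradicts (5.5) if we take first $A=A_N$ and then $Q$ sufficiently large. ∎

### 5.4 Conical points

*Proof of Theorem 4.* We write $K=\{0\le z\le L,\ |x'|\le\rho(z)\}$ with $\rho$ concave. By Lemma 4(1), $\rho\ge cR$ at some height of at least $cL$. By Lemma 4(2) and concavity, there is an absolute $\varepsilon_0>0$ such that
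$$\rho'\ge c\delta\quad\text{on }(0,\varepsilon_0L].$$

Let $\varepsilon\ll\varepsilon_0$ be a small absolute constant, to be chosen later. Let $z\mapsto s(z+t)$ be a supporting line of the graph of $\rho$ at $z_0=\varepsilon L$. For large $Q$ we have $\rho(z_0)\le2\Lambda\delta z_0$. Hence
$$c\delta\le s\le2\Lambda\delta,\qquad t\ge0,\qquad z_0+t\le C\varepsilon L.$$
If $t=0$, concavity gives $\rho(z)=sz$ on $[0,\varepsilon L]$, which is the assertion. We assume $t>0$ and derive a contradiction.

Let $z_1\in[0,z_0]$ be the first point where $\rho(z_1)=s(z_1+t)$, and put $T=z_1+t$. For small $\varepsilon$ we have $T\le C\varepsilon L\le\varepsilon_0L$. For $0<\tau\le t$, let $K_\tau$ be the body of revolution with profile
$$\rho_\tau(z)=\begin{cases}\min\{\rho(z+\tau),\,s(z+t)\}&(-\tau\le z\le z_1),\\ \rho(z)&(z_1\le z\le L).\end{cases}$$
Since $\rho$ increases on $[0,T]$, this profile is concave and $K_\tau\supset K$. Moreover,
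$$K_\tau\cap\{z\le z_1\}\subset\big(K\cap\{z\le z_1\}\big)+[-\tau e_3,0].$$
The Minkowski sum on the right inserts a cylinder of radius $sT$ and length $\tau$. By the monotonicity of the perimeter of convex sets,
$$P(K_\tau)-P(K)\le2\pi sT\tau\le CR\,(T/L)\,\tau. \tag{5.7}$$
Also $|K_\tau|\le1+C\varepsilon^3$, so Lemma 4(3) applies to $K_\tau$.

We first take $\tau=t$. Since $-te_3\in K_t$, Lemma 6 and (5.7) give
$$t/L\le(CT/L)^{\ell/8}.$$
If $\varepsilon$ is so small that $CT/L\le e^{-32}$, this implies $t\le\delta T$ for large $Q$. In particular, $z_1>T/2$.

We next let $\tau\to0$. Let $z\in(\delta T,T/2)$ be a point of differentiability of $\rho$. Since $t\le z<z_1$, we have
$$sz\le\rho(z)\le\rho_\tau(z)\le2sz,\qquad s\le\rho'(z)\le2s.$$
The cone of revolution tangent to $K$ at height $z$ contains $K$, and its apex lies in $[-te_3,0]$. We apply Lemma 5 to this cone. For $\theta\le\pi/4$ we have $\psi(\theta)\ge\log(\tan\theta/\tan\theta_0)$. Hence, on the circle $|x'|=\rho_\tau(z)$ at height $z$,
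$$w_K\ge\frac c\ell\Big(\frac zL\Big)^{4/\ell}\log\frac{\rho_\tau(z)}{\rho(z)}.$$
Since $w_K=0$ at $|x'|=\rho(z)$, the Cauchy–Schwarz inequality along radial segments gives
$$\int_{\rho(z)<|x'|<\rho_\tau(z)}|\nabla w_K|^2dx'\ge\frac c{\ell^2}\Big(\frac zL\Big)^{8/\ell}\log\frac{\rho_\tau(z)}{\rho(z)}.$$

As $z<z_1$, we have $\rho_\tau(z)=\rho(z+\tau)$ for small $\tau$. Therefore
$$\lim_{\tau\to0}\frac1\tau\log\frac{\rho_\tau(z)}{\rho(z)}=\frac{\rho'(z)}{\rho(z)}\ge\frac1{2z}.$$
Lemma 7, Fatou's lemma and the identity $\delta^{8/\ell}=e^{-8}$ now give
$$\liminf_{\tau\to0}\frac{\operatorname{Cap}(K_\tau)-\operatorname{Cap}(K)}\tau\ge\frac c{\ell^2}\int_{\delta T}^{T/2}\Big(\frac zL\Big)^{8/\ell}\frac{dz}z\ge\frac c\ell\Big(\frac TL\Big)^{8/\ell}.$$
Together with (5.1) and (5.7), this yields $(T/L)^{1-8/\ell}\ge c$, where $c$ does not depend on $\varepsilon$. For $\ell\ge16$ and small $\varepsilon$, this contradicts $T/L\le C\varepsilon$. ∎

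## A Proofs for a few basic facts

### A.1 Variation of the capacity

**Lemma 7.** *Let $K_1\subset K_2$ be convex bodies, $w_1=w_{K_1}$, and $d=\operatorname{Cap}(K_2)-\operatorname{Cap}(K_1)$.*

1. *If $\eta$ is Lipschitz, compactly supported, and equal to $1$ on $K_2\setminus K_1$, then $d\le\int w_1^2|\nabla\eta|^2$.*
2. *We have $d\ge\int_{K_2}|\nabla w_1|^2$. For every compact $S\subset K_2$, we also have $d\ge(\min_Sw_1)^2\operatorname{Cap}(S)$.*

*Proof.* Write $v_i=v_{K_i}$. Let $\phi$ have finite Dirichlet energy and vanish on $K_1$ and at infinity. Then $\int\nabla v_1\cdot\nabla\phi=0$, so
$$\int|\nabla(v_1+\phi)|^2=\operatorname{Cap}(K_1)+\int|\nabla\phi|^2.$$

For (1), take $\phi=\eta w_1$. Then $v_1+\phi=1$ on $K_2$. Testing the equation for $w_1$ with $\eta^2w_1$ gives $\int|\nabla\phi|^2=\int w_1^2|\nabla\eta|^2$.

For (2), take $\phi=v_2-v_1$. Then $d=\int|\nabla\phi|^2$, and $\phi=w_1$ on $K_2$. ∎

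### A.2 The area of a cap

**Lemma 8.** *Let $G$ be a cap of $K$ with base $D$, height $t$, and width at most $b$, where $b\ge t$. Suppose that the remaining body $K'$ has interior points. Then*
$$P(K)-P(K')\ge c(n)|D|t^2/b^2.$$

*Proof.* We have $P(K)-P(K')=P(G)-2|D|$, and $G$ contains a pyramid of height $t$ over $D$. For $y\in\partial D$, let $q(y)$ be the signed distance from the foot of the apex to the supporting $(n-2)$-plane of $D$ at $y$. Then $(n-1)|D|=\int_{\partial D}q$. By the triangle inequality for integrals, the lateral area of the pyramid satisfies
$$\frac1{n-1}\int_{\partial D}\sqrt{q^2+t^2}\ \ge\ \sqrt{|D|^2+\frac{t^2|\partial D|^2}{(n-1)^2}}.$$
Projecting $D$ across the strip of width $b$ gives $|\partial D|\ge2|D|/b$. The claim follows from the monotonicity of the perimeter of convex sets. ∎

### A.3 Two classical formulas

A prolate spheroid in $\mathbb R^3$ with semi-axes $a>b=b$ has capacity
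$$\frac{4\pi\sqrt{a^2-b^2}}{\log\big((a+\sqrt{a^2-b^2})/b\big)}=(1+o(1))\frac{4\pi a}{\log(a/b)}\quad\text{as }a/b\to\infty. \tag{A.1}$$

Favard's inequality [1] states that a non-negative concave function $\rho$ on $[0,L]$ satisfies
$$\int_0^L\rho^2\,dz\le\frac4{3L}\Big(\int_0^L\rho\,dz\Big)^2. \tag{A.2}$$
For $\rho\not\equiv0$, equality holds exactly when the region under the graph is a triangle with base $[0,L]$.
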